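\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exceptional points in all dimensions]{A dimension-free bound for exceptional points of the Lebesgue density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-trivial measurable set $S\subset\R^n$ has a point at which $S$ and its complement both have lower density at least some $\delta>0$. The best $\delta$ is known for $n=1$, while the known bound for general $n$ decays exponentially. We prove that one positive $\delta$ works in all dimensions. Moreover, for every $\alpha>0$, this $\delta$ can be chosen so that the points in question always form a set of Hausdorff dimension at least $n-1-\alpha$. This fails for $\alpha=0$. As a consequence, the density threshold in Lahti's form of Federer's criterion for finite perimeter must tend to zero with the dimension.
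\end{abstract}
\maketitle

\section{Introduction and main result}

By the Lebesgue density theorem, a measurable set $S\subset\R^n$ has density $0$ or $1$ at almost every point. Unless $S$ or its complement is null, there are also points where this is not so, and one may ask how badly the conclusion of the theorem has to fail.

We write $\lambda$ for the Lebesgue measure, $B(x,r)$ for the open Euclidean ball and $\lambda(A|B)$ for $\lambda(A\cap B)/\lambda B$. A measurable set $S$ is \emph{non-trivial in} an open set $\Omega$ if both $\Omega\cap S$ and $\Omega\setminus S$ have positive measure. We omit $\Omega$ when $\Omega=\R^n$. A point $x$ is \emph{$\delta$-exceptional} for $S$ if
$$ \delta\le\liminf_{r\to0+}\lambda(S|B(x,r))\le\limsup_{r\to0+}\lambda(S|B(x,r))\le1-\delta, $$
and $\Sigma_\delta(S)$ denotes the set of such points. The problem is to estimate
$$ \delta_n=\sup\{\delta:\ \Sigma_\delta(S)\neq\emptyset\text{ for every non-trivial }S\subset\R^n\}. $$

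On the line, the problem was posed by V.~I.~Kolyada \cite{kolyada}, who proved that $1/4\le\delta_1\le0.2807\ldots$ . The bounds were narrowed by A.~Szenes \cite{szenes} and by M.~Cs\"ornyei, J.~Grahl and T.~C.~O'Neil \cite{cgo}. Finally, O.~Kurka \cite{kurka} showed that $\delta_1=0.268486\ldots$ is the real root of $8x^3+8x^2+x-1$. All these arguments depend on the order of the line.

Much less is known for $n\ge2$. A.~Andretta, R.~Camerlo and C.~Costantini \cite{acc} proved that, if the density of a non-trivial set exists everywhere, then it equals $1/2$ somewhere. For general sets, P.~Lahti \cite[Section 3]{lahti} found exceptional points by an argument which works in doubling metric spaces. In $\R^n$, it gives
$$ \delta_n\ge2^{-12n-2}, $$
and we know of no better bound. We show that there is in fact no decay at all.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that, for every $n$, every non-trivial set $S\subset\R^n$ has a $\delta$-exceptional point. That is, $\inf_n\delta_n>0$.
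\end{theorem}

In higher dimensions, one expects the exceptional points to fill at least a hypersurface. With $\delta$ independent of $n$, this turns out to be nearly true, but not exactly. Below, $\mathcal H^s$ is the Hausdorff measure and $\dim$ is the Hausdorff dimension.

\begin{theorem}\label{size}
{\rm (1)} For every $\alpha\in(0,1]$, there is $\delta>0$, depending only on $\alpha$, such that
$$ \mathcal H^{n-1-\alpha}(\Sigma_\delta(S)\cap\Omega)>0 $$
whenever $n\ge2$ and $S$ is non-trivial in a connected open set $\Omega\subset\R^n$.

{\rm (2)} For every $\delta>0$ and every sufficiently large $n$, there is a non-trivial set $S\subset\R^n$ with $\dim\Sigma_\delta(S)<n-1$.
\end{theorem}

The second part bears on sets of finite perimeter. By Federer's criterion, $S$ has finite perimeter if and only if the set of points where its density is neither $0$ nor $1$ has finite $\mathcal H^{n-1}$ measure. Answering a question of M.~Chleb\'\i k \cite{chlebik}, Lahti \cite[Theorem 1.1]{lahti} proved that this set can be replaced by $\Sigma_\beta(S)$ for an explicit $\beta$ of size $2^{-26n^2+O(n\log n)}$. Let $\beta_n$ be the supremum of those $\beta\le1/2$ for which $\mathcal H^{n-1}(\Sigma_\beta(S))<\infty$ implies that $S\subset\R^n$ has finite perimeter. In contrast with $\delta_n$, these numbers do tend to zero.

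\begin{corollary}\label{federer}
We have $\beta_n\le20\log n/\sqrt n$ for every $n\ge2$.
\end{corollary}

Theorems \ref{main} and \ref{size} follow from Propositions \ref{ubound} and \ref{lbound}. The constant which our proof gives in Theorem \ref{main} is extremely small, and we have not tried to optimize it. We do not know whether the theorem holds with cubes in place of balls, nor what the true order of $\beta_n$ is.

Some notation will be used throughout. By $G,G',G''$ we denote independent standard Gaussian vectors in $\R^n$. For $t>0$, we put
$$ P_tf(x)=\E f(x+\sqrt t\,G),\qquad A_tf(x)=\frac1{\lambda B(x,\sqrt{nt})}\int_{B(x,\sqrt{nt})}f. $$
Since $\nabla P_tf(x)=t^{-1/2}\,\E[f(x+\sqrt t\,G)G]$, we have
\begin{equation}\label{grad}
|\nabla P_t\one_S|\le t^{-1/2}
\end{equation}
for every measurable $S$. Integrals with no measure indicated are taken with respect to $\lambda$, and $\omega_n=\lambda B(0,1)$.

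\section{Upper bound}

Here we construct a set with few exceptional points. As in \cite[Section 2]{szenes}, one configuration is attached to the boundary again and again at decreasing scales. Our configuration is a thin hemispherical shell hovering just above a half-space. In high dimension, such a shell fills nearly all of the upper half of the ball which it lines, and yet it is nearly invisible from its own points.

\begin{proposition}\label{ubound}
Let $n\ge2$ be such that $\delta=20\log n/\sqrt n\le1/2$. Then there is a bounded non-trivial set $S\subset\R^n$ with $\dim\Sigma_\delta(S)<n-1$.
\end{proposition}

We put
$$ \ell=\log n,\qquad\delta'=19\ell/\sqrt n,\qquad\rho=\sqrt{128\ell/n}<1, $$
$$ H=\{x:x_n\le0\},\qquad R=\{x:\ 1-\ell/n\le|x|\le1,\ x_n\ge16\ell/n\}. $$

\begin{claim}\label{shell}
We have $\lambda(H\cup R|B(0,1))>1-\delta'$ and
$$ \sup_{y\in R}\lambda(H\cup R|B(y,\rho))<\delta'. $$
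\end{claim}

\begin{proof}
The set $B(0,1)\setminus(H\cup R)$ is covered by $B(0,1-\ell/n)$ and by the slab $\{0<x_n<16\ell/n\}$. As $\omega_{n-1}/\omega_n\le\sqrt n$, its relative measure in $B(0,1)$ is at most $1/n+16\ell/\sqrt n<\delta'$.

Let $y\in R$ and let $v$ be uniformly distributed in $B(0,1)$. For a unit vector $e$ and $0<a<1$, the cap $\{v\cdot e\ge a\}$ lies in a ball of radius $\sqrt{1-a^2}$, and so it has probability at most $e^{-na^2/2}$. If $y+\rho v\in H$, then $v_n\le-16\ell/(n\rho)=-\sqrt{2\ell/n}$, which has probability at most $1/n$. If $y+\rho v\in R$, then
$$ 2\rho\,y\cdot v+\rho^2|v|^2\le1-|y|^2\le2\ell/n=\rho^2/64, $$
whence $|v|^2\le1/2$ or $y\cdot v\le-\rho/8$. These two events have probabilities at most $2^{-n/2}$ and $1/n$. It remains to note that $2/n+2^{-n/2}<\delta'$.
\end{proof}

Let $A^\sigma$ denote the closed $\sigma$-neighbourhood of a set $A$. As $H$ is closed and $R$ is compact, Claim \ref{shell} provides $\sigma\in(0,1)$ such that $R^\sigma\cap H=\emptyset$ and
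\begin{align}
\lambda(H\cup R|B(x,1))&\ge1-\delta'&&\text{for }|x|\le\sigma,\label{black}\\
\lambda((H\cup R)^{2\sigma}|B(x,\rho))&\le\delta'&&\text{for }x\in R^{2\sigma}.\label{white}
\end{align}
We fix an odd integer $M\ge20\sqrt n/\sigma$ and put $r_k=M^{-k}/20$. A \emph{$k$-cube} is a set $M^{-k}(z+[0,1]^n)$ with $z\in\mathbb Z^n$. Note that a $(k+1)$-cube has diameter at most $\sigma r_k$.

We define sets $S_0\subset S_1\subset\cdots$, where $S_k$ is a finite union of $k$-cubes. Let $S_0=[0,1]^n$, and suppose that $S_k$ is given. By a \emph{face of $S_k$} we mean a common $(n-1)$-dimensional face of a $k$-cube contained in $S_k$ and a $k$-cube not contained in $S_k$. The union of these faces is $\partial S_k$. For such a face $F$ with centre $c_F$, choose a similarity $\Phi_F$ of ratio $r_k$ such that $\Phi_F(0)=c_F$ and $S_k$ coincides with $\Phi_F(H)$ in $B(c_F,10r_k)$. Let $D_F$ be the union of the $(k+1)$-cubes which meet $\Phi_F(R)$, so that
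$$ \Phi_F(R)\subset D_F\subset\Phi_F(R^\sigma)\subset B(c_F,2r_k). $$
We put
$$ S_{k+1}=S_k\cup\bigcup_FD_F,\qquad S=\bigcup_{k=0}^\infty S_k. $$

Three properties of the construction will be needed. First, the sets $D_F$ do not meet $S_k$. Hence every face of $S_k$ splits into $M^{n-1}$ faces of $S_{k+1}$, one of which is \emph{central}. Second, the centres of distinct faces of $S_k$ are at least $10r_k$ apart, so $S_{k+1}$ coincides with $\Phi_F(H)\cup D_F$ in $B(c_F,8r_k)$. Third, as $\sum_{j\ge k}2r_j\le M^{-k}$,
\begin{equation}\label{near}
\dist(x,S_k)\le M^{-k}\qquad\text{for all }x\in\overline S\text{ and all }k.
\end{equation}
In particular, $S$ is bounded and non-trivial.

\begin{claim}\label{kill}
Let $F$ be a face of $S_k$.

{\rm (1)} If $x$ lies in the central part of $F$, then $\lambda(S|B(x,r_k))\ge1-\delta'$.

{\rm (2)} If $\dist(x,D_F)\le M^{-k-1}$, then $\lambda(S|B(x,\rho r_k))\le\delta'$.
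\end{claim}

\begin{proof}
(1) We have $|x-c_F|\le\sigma r_k$, and $S$ contains $\Phi_F(H\cup R)\cap B(x,r_k)$. So we can apply (\ref{black}).

(2) We have $x\in\Phi_F(R^{2\sigma})$, and so $B(x,\rho r_k)\subset B(c_F,4r_k)$. By (\ref{near}), a point of $S$ in this ball is within $\sigma r_k$ of a point of $S_{k+1}\cap B(c_F,5r_k)$, and this last set lies in $\Phi_F(H\cup R^\sigma)$. Thus $S\cap B(x,\rho r_k)\subset\Phi_F((H\cup R)^{2\sigma})$, and we apply (\ref{white}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ubound}]
Let $x\in\Sigma_\delta(S)$. Then $x\in\overline S$, and $x$ is not an interior point of any $S_k$. Since $\delta'<\delta$, there is $k_0$ such that neither assumption of Claim \ref{kill} holds for any face of $S_k$ with $k\ge k_0$. For such $k$, we have $\dist(x,S_{k+1})\le M^{-k-1}<\dist(x,D_F)$ for every $F$, and therefore $\dist(x,S_k)=\dist(x,S_{k+1})$. By (\ref{near}), these distances are all zero.

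So $x$ lies on a face of $S_{k_0}$, and it avoids the central part in each of the successive subdivisions of this face. For a given face, the set of such points is covered, for every $m$, by $(M^{n-1}-1)^m$ cubes of side $M^{-k_0-m}$. There are countably many faces altogether, whence
$$ \dim\Sigma_\delta(S)\le\frac{\log(M^{n-1}-1)}{\log M}<n-1. $$
\end{proof}

\begin{proof}[Proof of Corollary \ref{federer}]
We may assume that $\delta=20\log n/\sqrt n\le1/2$. The set $S$ above satisfies $\mathcal H^{n-1}(\Sigma_\beta(S))=0$ for all $\beta\in[\delta,1/2]$. If a set has finite perimeter, then its perimeter equals the $\mathcal H^{n-1}$ measure of the set of its points of density $1/2$ (see \cite[Theorems 3.59 and 3.61]{afp}). So, if $S$ had finite perimeter, its perimeter would be zero, which is impossible for a non-trivial set.
\end{proof}

\section{Informal notes concerning the lower bound}

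The proof of the lower bound occupies Sections 4--6. The present section only explains the plan, and nothing in it is used later.

Lahti's argument \cite{lahti} passes from a ball in which both $S$ and its complement are substantial to a smaller ball nearby with the same property, and the exceptional point is the limit of the centres. We also descend through the scales. However, each step of that argument moves the centre by a distance comparable to the radius, which costs a factor exponential in $n$. A ball of radius $\sqrt{nt}$ can be moved free of such a cost only by $O(\sqrt t)$, see Lemma \ref{harnack}. Further, the density at an individual point can change completely when the radius is multiplied by $1+O(1/n)$. The example of Section 2 exploits exactly this.

For these reasons, we do not follow a single centre. We follow a probability density $\nu$ whose energy
$$ J(\nu)=\int|\nabla\sqrt\nu|^2 $$
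is $O(1/t)$, with a constant independent of $n$. A Gaussian step with variance much smaller than $t$ in each coordinate hardly changes such a density, whatever the dimension. Each step of the descent has two parts.

(P1) We discard the points of $S$ at which $S$ has very small relative measure in some ball of radius at most $\sqrt{nt}$, and we do the same for the complement. The discarded points have small mass with respect to any density of energy $O(1/t)$, see Proposition \ref{sparse}. This is a dimension-free relative of the Solyanik estimates of \cite{hp}.

(P2) We find a smaller scale and a new density which lives where the two remaining parts meet, see Proposition \ref{descent}. It is essential that the new energy bound does not depend on the old one. The reason is that both the mass and the energy of a natural cutoff are governed by the quadratic variation of one martingale. Over the scales below $\tau t$, this variation is at least of order $\sqrt\tau$, while the old energy contributes only $O(\tau)$.

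The order $\sqrt\tau$ is that of the volume of a neighbourhood of a hypersurface, and it is responsible for the exponent $n-1$ in Theorem \ref{size}. Each step loses a constant factor, which accounts for $\alpha$.

\section{Sparse sets}

A measurable set $V\subset\R^n$ will be called \emph{$(\delta,T)$-sparse} if, for every $x\in V$, there is $t\in(0,T]$ with $A_t\one_V(x)<\delta$. Measurable subsets of such a set are $(\delta,T)$-sparse as well. We are going to show that sparse sets have small mass with respect to all slowly varying densities.

The first lemma uses the device by which G.-C.~Rota \cite{rota} derived maximal inequalities for semigroups from martingale inequalities.

\begin{lemma}\label{heatinf}
If $\lambda V<\infty$, then
$$ \int_V\inf_{0<t\le1}P_t\one_V\ge\frac12\int_VP_1\one_V. $$
\end{lemma}

\begin{proof}
Let $g=\one_V$ and let $X$ be a Brownian motion starting at $z$. Then $M_s=P_{1/2-s}g(X_s)$, $0\le s<1/2$, is a bounded continuous martingale with terminal value $g(X_{1/2})$. Let $m=\inf_sM_s$. Stopping at the first time when $M_s=a$, we get $\E_z[g(X_{1/2});m<a]\le a$ for $0<a<M_0$. Hence,
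$$ \E_z[g(X_{1/2})\,m]\ge\int_0^{M_0}(M_0-a)\,da=\frac12\big(P_{1/2}g(z)\big)^2. $$
We integrate over $z$. The right-hand side gives $\frac12\int gP_1g$. As Brownian motion is reversible with respect to $\lambda$, the left-hand side gives
$$ \int g(x)\,\E_x\Big[\inf_{0<t\le1/2}P_tg(X_t)\Big]\,dx\le\int g(x)\inf_{0<t\le1/2}P_{2t}g(x)\,dx. $$
\end{proof}

The next lemma is due to V.~Ciccone and B.~Wr\'obel \cite[Theorem 1.1]{cw}. For completeness, we give a short proof by the usual square function method.

\begin{lemma}\label{compare}
There are numbers $\eps_n\to0$ such that, for all $n\ge6$ and $g\in L^2(\R^n)$,
$$ \Big\|\sup_{t>0}|A_tg-P_tg|\Big\|_2\le\eps_n\|g\|_2. $$
\end{lemma}

\begin{proof}
A coordinate of a uniformly distributed point of $B(0,\sqrt n)$ has variance less than $1$ and density $p_n(y)=c_n(1-y^2/n)_+^{(n-1)/2}$. Let $\gamma$ be the standard Gaussian density on $\R$ and let $q_n=p_n-\gamma$. Since $(1-y^2/n)_+^{(n-3)/2}\le e^{-y^2/4}$, dominated convergence shows that $q_n\to0$ in $L^1$ and in $L^2$, and that $(yq_n)'$ is bounded in $L^2$.

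The operator $A_{r^2}-P_{r^2}$ has the Fourier multiplier $d_n(r|\xi|)$, where
$$ d_n(r)=\int q_n(y)\cos(ry)\,dy,\qquad rd_n'(r)=-\int(yq_n(y))'\cos(ry)\,dy. $$
The variance bound gives $|d_n(r)|\le r^2$ and $|rd_n'(r)|\le2r^2$. Using these estimates and dominated convergence on $(0,1)$, and Plancherel's theorem on $(1,\infty)$, we obtain
$$ I_n=\int_0^\infty d_n(r)^2\,\frac{dr}r\to0,\qquad I_n'=\int_0^\infty(rd_n'(r))^2\,\frac{dr}r=O(1). $$
For a real Schwartz function $g$, the functions $h_r=A_{r^2}g-P_{r^2}g$ tend to $0$ as $r\to0$, so $\sup_rh_r^2\le2\int_0^\infty|h_r|\,|r\partial_rh_r|\,dr/r$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|\sup_r|h_r|\|_2^2\le2\sqrt{I_nI_n'}\,\|g\|_2^2$. The general case follows by approximation.
\end{proof}

\begin{lemma}\label{sparseheat}
For every $\eta>0$, there is $\delta>0$ such that, for every $n$ and every $(\delta,1)$-sparse set $V\subset\R^n$ of finite measure,
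$$ \int_VP_1\one_V\le\eta\,\lambda V. $$
\end{lemma}

\begin{proof}
Choose $n_0\ge6$ such that $\eps_n\le\eta/4$ for $n\ge n_0$. For these $n$, Lemmas \ref{heatinf} and \ref{compare} give
$$ \frac12\int_VP_1\one_V\le\int_V\inf_{0<t\le1}A_t\one_V+\eps_n\lambda V\le(\delta+\eta/4)\lambda V, $$
and any $\delta\le\eta/4$ works.

Let $n<n_0$ and $z\in\R^n$. Every point of $V\cap B(z,1)$ is the centre of a ball of radius at most $\sqrt n$ in which $V$ has relative measure less than $\delta$. By the Besicovitch covering theorem, $\lambda(V\cap B(z,1))\le C_n\delta$, where $C_n$ depends only on $n$. Summing over a lattice of unit balls which covers $\R^n$, we get $P_1\one_V\le C_n'\delta$ everywhere. As only finitely many $n$ are involved, a sufficiently small $\delta$ serves for all of them.
\end{proof}

\begin{proposition}\label{sparse}
For every $\eps>0$, there is $\delta>0$ such that, for every $n$, every $T>0$, every $(\delta,T)$-sparse set $V\subset\R^n$ and every non-negative $\nu\in W^{1,1}(\R^n)$,
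$$ \int_V\nu\le\eps\int\big(\nu+\sqrt T\,|\nabla\nu|\big). $$
\end{proposition}

\begin{proof}
We may assume that $\eps\le1/2$ and, by scaling, that $T=1$. Put $s=\eps^2$ and take $\delta$ from Lemma \ref{sparseheat} for $\eta=\eps^{1/s}$. For $u>0$, let $D_u=\{\nu>u\}$ and $V_u=V\cap D_u$. H\"older's inequality on the Fourier side yields
$$ \|P_s\one_{V_u}\|_2^2\le\Big(\int_{V_u}P_1\one_{V_u}\Big)^{2s}(\lambda V_u)^{1-2s}\le\eps^2\lambda D_u. $$
Consequently,
$$ \lambda V_u\le\int_{D_u}P_s\one_{V_u}+\|\one_{D_u}-P_s\one_{D_u}\|_1\le\eps\lambda D_u+\E\big\|\one_{D_u}-\one_{D_u}(\cdot+\sqrt s\,G)\big\|_1. $$
Integrating over $u$, we obtain
$$ \int_V\nu\le\eps\int\nu+\E\big\|\nu-\nu(\cdot+\sqrt s\,G)\big\|_1\le\eps\int\nu+\sqrt s\int\E|G\cdot\nabla\nu|. $$
Finally, $\E|G\cdot w|\le|w|$ for every $w\in\R^n$.
\end{proof}

\section{Passing to a smaller scale}

By a \emph{weight} we mean a probability density $\nu$ on $\R^n$ with $\sqrt\nu\in W^{1,2}(\R^n)$. As before, $J(\nu)=\int|\nabla\sqrt\nu|^2$. If $\nu$ is a weight, then so is $P_t\nu$, and
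\begin{equation}\label{fisher}
J(P_t\nu)\le J(\nu),\qquad\int|\nabla\nu|\le2\sqrt{J(\nu)}.
\end{equation}
Indeed, $\nabla\nu=2\sqrt\nu\,\nabla\sqrt\nu$, and the Cauchy--Schwarz inequality gives both the second estimate and the bound $|\nabla P_t\nu|^2\le4P_t\nu\cdot P_t|\nabla\sqrt\nu|^2$, from which the first one follows. We fix
$$ \Lambda=10^5. $$

\begin{proposition}\label{descent}
For every $\alpha\in(0,1]$ and $K\ge1$, there is $\eps=\eps(\alpha,K)>0$ such that the following holds in every dimension. Let $T>0$, let $\nu$ be a weight, and let $S$, $S'\subset S$ and $S''\subset\R^n\setminus S$ be measurable sets. Put $N=\R^n\setminus(S'\cup S'')$ and assume that
$$ TJ(\nu)\le K,\qquad\frac14\le P_T\one_S\le\frac34\ \text{ on }\{\nu>0\},\qquad\int_NP_T\nu\le\eps. $$
Then there are $t\in(0,T/4]$ and a weight $\tilde\nu$ such that

{\rm (a)} $tJ(\tilde\nu)\le\Lambda$,

{\rm (b)} $P_t\one_{S'}\ge1/4$ and $P_t\one_{S''}\ge1/4$ on $\{\tilde\nu>0\}$,

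{\rm (c)} $t^{(1+\alpha)/2}P_t\tilde\nu\le T^{(1+\alpha)/2}P_T\nu$ everywhere.
\end{proposition}

We prove this in three claims. By scaling, we may assume that $T=1$. Choose an integer $k\ge32K$ with $32k^{-\alpha}\le10^{-4}$, and put
$$ \eps=\frac1{200k},\qquad\tau=1-\cos\frac\pi{2k}\le\frac2{k^2}. $$
For $0<t\le\tau$, define
$$ a_t=P_t\one_{S'},\qquad b_t=P_t\one_{S''},\qquad c_t=P_t\one_N=1-a_t-b_t, $$
$$ \nu_t=P_{1-t}\nu,\qquad\chi_t=\big(\min\{a_t,b_t\}-\tfrac14\big)_+,\qquad\varphi_t=\chi_t\sqrt{\nu_t}. $$
The weight $\tilde\nu$ will be a multiple of one of the functions $\varphi_t^2$.

Let $X$ be a Brownian motion with initial density $\nu$ and let $Z_t=X_{1-t}$, so that $Z_t$ has density $\nu_t$. Under the sign $\E$, functions with the index $t$ are always evaluated at $Z_t$. As $t$ decreases to $0$, the process $a_t(Z_t)$ is a continuous martingale. Its quadratic variation is $\int|\nabla a_t|^2(Z_t)\,dt$, and its terminal value $\one_{S'}(Z_0)$ lies in $\{0,1\}$. The analogous statements hold for $c_t(Z_t)$, whose expectation is $\int_NP_1\nu\le\eps$. Therefore,
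\begin{equation}\label{qv}
\E\int_0^\tau|\nabla a_t|^2\,dt=Q:=\E[a_\tau(1-a_\tau)],\qquad\E\int_0^\tau|\nabla c_t|^2\,dt\le\eps.
\end{equation}

\begin{claim}\label{clq}
We have $Q\ge1/(8k)$. In particular, $\eps\le Q/25$.
\end{claim}

\begin{proof}
We use the rotation argument of G.~Kindler and R.~O'Donnell \cite{ko}. Fix $z$ with $\nu(z)>0$, put $\theta=\pi/(2k)$ and
$$ F_j=\one_S\big(z+\cos(j\theta)G+\sin(j\theta)G'\big),\qquad0\le j\le k. $$
The variables $F_0$ and $F_k$ are independent, with mean $P_1\one_S(z)\in[1/4,3/4]$. So $\Pb(F_0\ne F_k)\ge3/8$. Since $\cos\theta=1-\tau$, each pair $(F_{j-1},F_j)$ has the same law as
$$ \big(\one_S(z+\sqrt{1-\tau}\,G+\sqrt\tau\,G'),\ \one_S(z+\sqrt{1-\tau}\,G+\sqrt\tau\,G'')\big). $$
Writing $u_\tau=P_\tau\one_S$, we get
$$ \frac38\le\sum_{j=1}^k\Pb(F_{j-1}\ne F_j)=2k\,P_{1-\tau}[u_\tau(1-u_\tau)](z). $$
Integration against $\nu$ gives $\E[u_\tau(1-u_\tau)]\ge3/(16k)$. As $|u_\tau-a_\tau|\le c_\tau$ and $x(1-x)$ is $1$-Lipschitz on $[0,1]$, it follows that $Q\ge3/(16k)-\eps\ge1/(8k)$.
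\end{proof}

\begin{claim}\label{clmass}
We have $\displaystyle\int_0^\tau\|\varphi_t\|_2^2\,\frac{dt}t\ge\frac Q{4000}$.
\end{claim}

\begin{proof}
Let $I=(2/5,3/5)$. Put $\psi(x)=\frac9{20}-5(x-\frac12)^2$ on $I$ and $\psi(x)=\min\{x,1-x\}$ on $[0,1]\setminus I$. Then $\psi'$ is Lipschitz, $\psi''=-10\cdot\one_I$ almost everywhere, $\psi(0)=\psi(1)=0$ and $\psi(x)\ge x(1-x)$. By It\^o's formula,
$$ \E\int_0^\tau|\nabla a_t|^2\,\one_{\{a_t\in I\}}\,dt=\frac15\,\E\psi(a_\tau)\ge\frac Q5. $$
Let $\zeta$ be the greatest $t\in(0,\tau]$ with $c_t(Z_t)\ge1/10$, and let $\zeta=0$ if there is no such $t$. Since $t$ runs downwards, $\zeta$ is a stopping time. Doob's inequality gives $\Pb(\zeta>0)\le10\eps$, and optional stopping gives
$$ \E\int_0^\zeta|\nabla a_t|^2\,dt=\E[a_\zeta(1-a_\zeta);\zeta>0]\le\frac{10\eps}4\le\frac Q{10}. $$
Subtracting, we obtain
$$ \E\int_0^\tau|\nabla a_t|^2\,\one_{\{a_t\in I,\ c_t<1/10\}}\,dt\ge\frac Q{10}. $$
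Where $a_t\in I$ and $c_t<1/10$, we have $b_t>3/10$, and so $\chi_t>1/20$. Hence, by (\ref{grad}), the last integrand is at most $400\chi_t^2/t$. It remains to observe that $\E\chi_t^2=\|\varphi_t\|_2^2$.
\end{proof}

\begin{claim}\label{clenergy}
We have $\displaystyle\int_0^\tau\|\nabla\varphi_t\|_2^2\,dt\le9Q$.
\end{claim}

\begin{proof}
Almost everywhere, $|\nabla\chi_t|^2\le\max\{|\nabla a_t|^2,|\nabla b_t|^2\}\le2|\nabla a_t|^2+2|\nabla c_t|^2$. Since $\chi_t\le1$ and $J(\nu_t)\le K$ by (\ref{fisher}),
$$ \|\nabla\varphi_t\|_2^2\le2K+4\,\E|\nabla a_t|^2+4\,\E|\nabla c_t|^2. $$
By (\ref{qv}), the integral in question is at most $2K\tau+4Q+4\eps$. By Claim \ref{clq}, we have $\eps\le Q$ and $2K\tau\le4K/k^2\le1/(8k)\le Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
By Claim \ref{clq} and the choice of $k$,
$$ \int_0^\tau t^{(1+\alpha)/2}\,\frac{dt}t\le2\tau^{(1+\alpha)/2}\le4k^{-1-\alpha}\le32k^{-\alpha}Q\le10^{-4}Q. $$
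Together with Claims \ref{clenergy} and \ref{clmass}, this gives
$$ \int_0^\tau\Big(\frac t\Lambda\|\nabla\varphi_t\|_2^2+t^{(1+\alpha)/2}\Big)\frac{dt}t\le\frac{19\,Q}{10^5}<\frac Q{4000}\le\int_0^\tau\|\varphi_t\|_2^2\,\frac{dt}t. $$
So there is $t\in(0,\tau)$ with
$$ \|\varphi_t\|_2^2>\frac t\Lambda\|\nabla\varphi_t\|_2^2+t^{(1+\alpha)/2}. $$
Put $\tilde\nu=\varphi_t^2/\|\varphi_t\|_2^2$. Then $t\le1/4$ and (a) holds. The property (b) follows from the definition of $\chi_t$. Finally, $t^{(1+\alpha)/2}\tilde\nu\le\nu_t$, and we get (c) by applying $P_t$ to both sides.
\end{proof}

\section{Lower bound}

Two elementary lemmas precede the final construction. The first one allows us to move the centre of a ball.

\begin{lemma}\label{harnack}
Let $\delta_*\in(0,1)$ and $L>0$. Put $C=4L^2+4L\sqrt{2/\delta_*}$ and $\kappa=1+C/n$. If $A_t\one_S(y)\ge\delta_*$ and $|x-y|\le2L\sqrt t$, then
$$ A_{\kappa t}\one_S(x)\ge\tfrac12\delta_*e^{-C/2}. $$
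\end{lemma}

\begin{proof}
Let $Y$ be uniformly distributed in $B(0,\sqrt{nt})$. Then $\E(Y\cdot(y-x))^2\le t|y-x|^2\le4L^2t^2$. By Chebyshev's inequality, $Y\cdot(y-x)\le2Lt\sqrt{2/\delta_*}$ outside an event of probability at most $\delta_*/2$. Outside this event, $|y+Y-x|^2<nt+Ct=n\kappa t$. Hence,
$$ \lambda\big(S\cap B(x,\sqrt{n\kappa t})\big)\ge\tfrac12\delta_*\,\lambda B(y,\sqrt{nt}). $$
The ratio of the volumes of the two balls is $\kappa^{n/2}\le e^{C/2}$.
\end{proof}

\begin{lemma}\label{conc}
If $P_t\one_A(z)\ge1/4$, then $\Pb\big(\dist(z+\sqrt t\,G,A)>L\sqrt t\big)\le4/L^2$.
\end{lemma}

\begin{proof}
The function $f(w)=\dist(z+\sqrt t\,w,A)/\sqrt t$ is $1$-Lipschitz. By the Gaussian Poincar\'e inequality, the variance of $f(G)$ is at most $1$. So
$$ 1\ge\tfrac12\,\E(f(G)-f(G'))^2\ge L^2\,\Pb(f(G)=0)\,\Pb(f(G)>L)\ge\tfrac14L^2\,\Pb(f(G)>L). $$
\end{proof}

\begin{proposition}\label{lbound}
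For every $\alpha\in(0,1]$, there is $\delta>0$ with the following property. If $n\ge1$ and $S$ is non-trivial in a connected open set $\Omega\subset\R^n$, then $\Sigma_\delta(S)\cap\Omega\ne\emptyset$. If $n\ge2$, then moreover $\mathcal H^{n-1-\alpha}(\Sigma_\delta(S)\cap\Omega)>0$.
\end{proposition}

We begin by fixing the constants. Let $\eps=\eps(\alpha,\Lambda)$ be given by Proposition \ref{descent} and let $L=\sqrt{32/\eps}$. Let $\delta_*\in(0,1)$ be given by Proposition \ref{sparse} for the number $\eps/(4+8\sqrt\Lambda)$. With $C$ and $\kappa$ as in Lemma \ref{harnack}, we put
$$ \delta=\tfrac12\delta_*e^{-C/2}. $$
The numbers $\eps,L,\delta_*,\delta$ depend only on $\alpha$.

Let $n$, $\Omega$ and $S$ be given. A \emph{stage} is a quadruple $(t_j,\nu_j,S_j',S_j'')$, where $t_j>0$, $\nu_j$ is a weight, and $S_j'\subset S$ and $S_j''\subset\R^n\setminus S$ are bounded measurable sets, such that
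$$ t_jJ(\nu_j)\le\Lambda,\qquad\min\{P_{t_j}\one_{S_j'},P_{t_j}\one_{S_j''}\}\ge\frac14\ \text{ on }\{\nu_j>0\}. $$
The two sets are then non-empty, and $1/4\le P_{t_j}\one_S\le3/4$ on $\{\nu_j>0\}$. With a stage and a number $r>0$, we associate the compact set
$$ E_j(r)=\big\{x:\ \dist(x,S_j')\le r\sqrt{t_j},\ \dist(x,S_j'')\le r\sqrt{t_j}\big\}. $$

\begin{claim}\label{clstart}
There is a stage $(t_0,\nu_0,S_0',S_0'')$ with $E_0(2L)\subset\Omega$.
\end{claim}

\begin{proof}
Take a density point $p\in\Omega$ of $S$ and a density point $q\in\Omega$ of its complement, and join them by an arc $\Gamma\subset\Omega$. Choose $d>0$ such that the closed $2d$-neighbourhood of $\Gamma$ lies in $\Omega$, and let $U$ be the open $d$-neighbourhood of $\Gamma$. Fix a weight $\mu$ which vanishes outside $B(0,1/4)$, and put $K=\max\{1,J(\mu)\}$.

For all small $T>0$, we have $P_T\one_S(p)>1/2>P_T\one_S(q)$. So $P_T\one_S(z)=1/2$ for some $z\in\Gamma$. The weight $\nu(x)=T^{-n/2}\mu((x-z)/\sqrt T)$ satisfies $TJ(\nu)\le K$, and $1/4\le P_T\one_S\le3/4$ on $\{\nu>0\}$ by (\ref{grad}). Further,
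$$ \int_{\R^n\setminus U}P_T\nu\le\Pb\big(\sqrt T(\tfrac14+|G|)\ge d\big). $$
Take $T$ so small that this is at most $\eps(\alpha,K)$ and that $2L\sqrt T\le d$. Proposition \ref{descent}, applied to $S_0'=U\cap S$ and $S_0''=U\setminus S$, gives the required $t_0$ and $\nu_0$.
\end{proof}

Although $K$ depends on $n$ here, it has no influence on $\delta$. The same is true of the numbers
$$ \Theta=t_0^{(1+\alpha)/2}\|P_{t_0}\nu_0\|_\infty<\infty,\qquad\eta=\frac\eps{4\Theta\,\omega_n(2L+1)^n}. $$
Consider any countable, possibly empty, family of balls $B(y_i,\rho_i)$ such that
\begin{equation}\label{cover}
\rho_i\le\sqrt{t_0},\qquad\sum_i\rho_i^{n-1-\alpha}\le\eta.
\end{equation}
We shall find a point of $\Sigma_\delta(S)\cap\Omega$ which lies in none of them.

\begin{claim}\label{clstages}
There are stages $(t_j,\nu_j,S_j',S_j'')$, $j\ge1$, such that, for every $j\ge0$,

{\rm (i)} $t_{j+1}\le t_j/4$ and $S_{j+1}'\cup S_{j+1}''\subset E_j(L)$,

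{\rm (ii)} for all $t\in(0,t_j]$, we have $A_t\one_S\ge\delta_*$ on $S_{j+1}'$ and $A_t\one_{\R^n\setminus S}\ge\delta_*$ on $S_{j+1}''$,

{\rm (iii)} $S_{j+1}'$ does not meet $B(y_i,(2L+1)\rho_i)$ if $\rho_i\le\sqrt{t_j}$.
\end{claim}

\begin{proof}
We proceed by induction and maintain, in addition, the estimate
\begin{equation}\label{dens}
P_{t_j}\nu_j\le\Theta\,t_j^{-(1+\alpha)/2},
\end{equation}
which holds for $j=0$. Given the $j$-th stage, put
\begin{align*}
V'&=\{x\in S:\ A_t\one_S(x)<\delta_*\text{ for some }t\in(0,t_j]\},\\
V''&=\{x\notin S:\ A_t\one_{\R^n\setminus S}(x)<\delta_*\text{ for some }t\in(0,t_j]\},\\
W&=\bigcup\big\{B(y_i,(2L+1)\rho_i):\ \rho_i\le\sqrt{t_j}\big\},\\
N&=(\R^n\setminus E_j(L))\cup V'\cup V''\cup W,
\end{align*}
and define $S_{j+1}'=S\setminus N$ and $S_{j+1}''=\R^n\setminus(S\cup N)$. These sets are bounded. They are measurable, since ball averages are continuous in the centre. We check that each of the four parts of $N$ has mass at most $\eps/4$ with respect to $P_{t_j}\nu_j$.

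Applying Lemma \ref{conc} to $S_j'$ and to $S_j''$ at the points of $\{\nu_j>0\}$, we get
$$ \int_{\R^n\setminus E_j(L)}P_{t_j}\nu_j=\int\nu_j\,P_{t_j}\one_{\R^n\setminus E_j(L)}\le\frac8{L^2}=\frac\eps4. $$
The set $V'$ is $(\delta_*,t_j)$-sparse. By Proposition \ref{sparse} and (\ref{fisher}),
$$ \int_{V'}P_{t_j}\nu_j\le\frac\eps{4+8\sqrt\Lambda}\,(1+2\sqrt\Lambda)=\frac\eps4, $$
and the same estimate holds for $V''$. Finally, by (\ref{dens}) and (\ref{cover}),
$$ \int_WP_{t_j}\nu_j\le\Theta\,t_j^{-(1+\alpha)/2}\,\omega_n(2L+1)^n\sum_{\rho_i\le\sqrt{t_j}}\rho_i^n\le\Theta\,\omega_n(2L+1)^n\eta=\frac\eps4. $$

So Proposition \ref{descent} applies with $K=\Lambda$, $T=t_j$ and $\nu=\nu_j$. It gives $t_{j+1}\le t_j/4$ and $\nu_{j+1}$. By its conclusions (a) and (b), we have a new stage, and (c) yields (\ref{dens}) for $j+1$. The remaining assertions follow from the definition of $N$.
\end{proof}

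\begin{proof}[Proof of Proposition \ref{lbound}]
By (i), the compact sets $E_j(2L)$ are non-empty. They decrease, since a point of $E_{j+1}(2L)$ is within $2L\sqrt{t_{j+1}}\le L\sqrt{t_j}$ of $E_j(L)$. Let $x$ be a point of their intersection. By Claim \ref{clstart}, $x\in\Omega$.

Let $0<t\le t_0$ and choose $j$ with $t_{j+1}<t\le t_j$. There are $y'\in S_{j+1}'$ and $y''\in S_{j+1}''$ with
\begin{equation}\label{close}
|x-y'|<2L\sqrt t,\qquad|x-y''|<2L\sqrt t.
\end{equation}
By (ii) and Lemma \ref{harnack}, both $A_{\kappa t}\one_S(x)$ and $A_{\kappa t}\one_{\R^n\setminus S}(x)$ are at least $\delta$. As $\kappa$ does not depend on $t$, this means that
$$ \delta\le\lambda(S|B(x,r))\le1-\delta\qquad\text{for all }0<r\le\sqrt{n\kappa t_0}. $$
Thus $x\in\Sigma_\delta(S)$. Next, we use (\ref{close}) with $t=\rho_i^2$. By (iii), $|y'-y_i|\ge(2L+1)\rho_i$, and so $x\notin B(y_i,\rho_i)$.

We have shown that no family of balls satisfying (\ref{cover}) covers $\Sigma_\delta(S)\cap\Omega$. The empty family shows that this set is non-empty. For $n\ge2$, every $\mathcal H^{n-1-\alpha}$-null set has a cover satisfying (\ref{cover}), and therefore $\mathcal H^{n-1-\alpha}(\Sigma_\delta(S)\cap\Omega)>0$.
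\end{proof}

\end{document}
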